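\documentclass[onecolumn,secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title{Evaporation, antievaporation and nonlinear stability\\
of near-Nariai black holes in higher-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a criterion for the classical evaporation and antievaporation of
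near-Nariai black holes. The Lagrangian may depend on the Riemann tensor, on
scalar fields and on any finite number of their derivatives, in any dimension
from four upwards. Each theory determines a polynomial $P$. When the field
equations do not lose order on the Nariai background, we prove that $P$ controls
the nonlinear spherical dynamics. If all its roots satisfy
$(\im\mu)^2<\re\mu$, small analytic perturbations settle exponentially to a
static black hole. If some root satisfies the opposite strict inequality, exact
growing solutions exist, and generically their horizons grow, shrink or
oscillate. The sign of the null energy of the geometric fluid depends on the
initial data and does not decide stability. We compute $P$ for every
$f(\mathrm{Riemann})$ theory and obtain the thresholds for $f(R)$, Gauss-Bonnet
and quadratic gravity.
\end{abstract}

\maketitle

\section{Introduction}

Bousso and Hawking found that one-loop back-reaction can make a black hole near
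the Nariai limit grow \cite{BH}. Numerical work showed this growth to be
transient \cite{NB}. A recent study argues that the quantum mechanism does not
operate in Einstein gravity, but leaves modified gravity open \cite{STW}. A
classical version of the effect has been reported in $f(R)$-gravity
\cite{NO,Seb}, in Gauss-Bonnet gravity \cite{Seb} and in several other theories
\cite{AM}, while a constant horizon radius was found in a class of Horndeski
models \cite{AS}. These classical analyses are linear, and each treats one family
of Lagrangians.

Addazi \cite{Addazi} proposed a common explanation in terms of the geometric
fluid $H_{\mu\nu}$, the effective source in the Einstein equations. In that
proposal, with $k$ the outgoing null normal of the horizon, $H_{kk}>0$ causes
antievaporation, $H_{kk}<0$ causes evaporation, and stability requires
$H_{kk}=0$. However, $H_{kk}$ is known only after the field equations have been
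solved, and at first order it changes sign with the perturbation. Two questions
therefore remain.

\vspace{0.2cm}
{\it Which property of the Lagrangian decides whether a near-Nariai horizon is
unstable?

Does the answer survive in the full nonlinear theory?}
\vspace{0.2cm}

In this paper we answer both, for spherical perturbations. In every theory of the
class (\ref{action}) below, the linear problem splits into a Jackiw--Teitelboim
(JT) mode and massive modes, whose squared masses $\mu$ are the roots of a
polynomial $P$ (Theorem~\ref{th:lin}). Under a nondegeneracy condition, the black
holes are nonlinearly stable when all roots lie inside the parabola
$(\im\mu)^2=\re\mu$ (Theorem~\ref{th:st}). A root outside it produces exact
growing solutions (Theorem~\ref{th:un}). Higher-derivative equations need not be
hyperbolic, so we work with analytic data. The key observation is that de Sitter
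expansion damps the $j$-th Taylor coefficient of a field at the rate $j$. This
recovers all the derivatives that the nonlinear terms cost, whatever the order of
the theory.

Several ingredients come from earlier work. JT gravity is known to describe the
near-Nariai limit of General Relativity \cite{MTY} and near-extremal black holes
in classes of higher-curvature theories \cite{Ban,Bueno}. Wall showed that on a
Killing horizon the linearised null-null equation of any such theory is a second
derivative of an entropy \cite{Wall}. We solve simultaneously for the solution,
its final mass and the amplitude of a growing mode, following Hintz and Vasy's
proof of stability for slowly rotating Kerr--de Sitter black holes in General
Relativity \cite{HV}. The use of analytic norms is inspired by Fuchsian methods
\cite{KR}. To our knowledge, no nonlinear result on near-Nariai black holes was
available for higher-derivative theories in this generality.

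Section 2 derives $P$ and relates it to the geometric fluid. Section 3 contains
the nonlinear theorems and their application to particular theories. Section 4
gives our conclusions.

\section{The geometric fluid near the Nariai solution}

We consider actions in $n+2\geq4$ dimensions of the form
\begin{equation}\label{action}
I=\int d^{n+2}x\sqrt{-g}\;
L(g,\mathrm{Riem},\nabla\mathrm{Riem},\dots,\chi,\nabla\chi,\dots).
\end{equation}
Here $\chi$ is a finite, possibly empty, set of scalars, and $L$ involves
finitely many derivatives and no volume form. We assume that there is a Nariai
solution $dS_2\times S^n$, with sphere radius $r_0$ and constant $\chi=\chi_0$,
and that $L$ is real analytic near it. The radius of $dS_2$ is our unit of
length.

A spherically symmetric metric is
\begin{equation}
ds^2=g_{ab}\,dx^adx^b+r^2d\Omega_n^2,\qquad r=r_0e^{\phi}.
\end{equation}
From now on $\nabla$, $\Box$ and $R$ refer to the two-dimensional metric. Put
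\begin{equation}
\rho=R-2,\qquad u=(u^1,\dots,u^p)=(\phi,\chi-\chi_0),\qquad \Phi=(\rho,u).
\end{equation}
The components of $\Phi$ are labelled $0,\dots,p$, and they vanish on the Nariai
solution. The Euler--Lagrange expressions inherit spherical symmetry. The field
equations are therefore those of the reduced action, $E_{ab}=0$ and $J_i=0$,
where $\delta I=\int d^2x\sqrt{-g}\,(E^{ab}\delta g_{ab}+J_i\,\delta u^i)$.
Diffeomorphism invariance gives
\begin{equation}\label{noether}
\nabla^aE_{ab}=\tfrac12J_i\nabla_bu^i.
\end{equation}

We define the geometric fluid by writing the field equations as
$G_{\mu\nu}=H_{\mu\nu}$. As in Ref.~\cite{Addazi}, $H_{kk}>0$ then means
focusing. For a radial null vector $k$,
\begin{equation}\label{Hkk}
H_{kk}=R^{(n+2)}_{kk}=-\frac{n}{r}\,k^ak^b\nabla_a\nabla_br.
\end{equation}

\begin{theorem}\label{th:lin}
There are a constant $S_0$ and a real symmetric matrix polynomial $M(z)$ such
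that, up to divergences, the reduced Lagrangian is
\begin{equation}\label{normal}
S_0R+\tfrac12\Phi^TM(\Box)\Phi+O(\Phi^3).
\end{equation}
With $s=(M(\Box)\Phi)_0$, the linearised field equations are
\begin{equation}\label{lin}
E_{ab}^{\rm lin}=\nabla_a\nabla_bs-g_{ab}(\Box+1)s=0,\qquad
J_i^{\rm lin}=(M(\Box)\Phi)_i=0\quad(i\geq1).
\end{equation}
Let $P=\det M$ and $\hat e=(1,0,\dots,0)^T$. If $P(-2)\neq0$, every solution of
(\ref{lin}) has the form
\begin{equation}\label{split}
\Phi=s\,M(-2)^{-1}\hat e+\Psi,\qquad
\nabla_a\nabla_bs=-g_{ab}s,\qquad M(\Box)\Psi=0.
\end{equation}
In particular $P(\Box)\Psi=0$, and to first order
$H_{kk}=-n\,k^ak^b\nabla_a\nabla_b\Psi^1$.
\end{theorem}

\pf The reduced Lagrangian is an $O(1,1)$-invariant function of $\Phi$ and its
covariant derivatives. Each term in its Taylor expansion is therefore a complete
contraction with the metric. Linear terms that contain derivatives are
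divergences. In a quadratic term we integrate all derivatives onto one factor and
reorder them into powers of $\Box$. Each commutator produces $R=2+\rho$, and the
part containing $\rho$ is cubic. This gives (\ref{normal}) plus a constant and a
term linear in $u$. Both must vanish, because $\Phi=0$ is a solution and
$\sqrt{-g}R$ is a total derivative.

When we vary the metric in (\ref{normal}), the only contribution linear in $\Phi$
is $s\,\delta R$, with
$\delta R=(\nabla^a\nabla^b-g^{ab}\Box-g^{ab})\delta g_{ab}$. Varying $u$ gives
the second equation in (\ref{lin}). The trace of the first is $\Box s=-2s$, so
$\nabla_a\nabla_bs=-g_{ab}s$ and
$M(\Box)\,sM(-2)^{-1}\hat e=s\hat e=M(\Box)\Phi$. This proves (\ref{split}).
Applying the adjugate of $M$ gives $P(\Box)\Psi=0$. The Hessian of $s$ is
proportional to $g_{ab}$, so it drops out of (\ref{Hkk}). \done

The field $s$ is the JT mode, which is already present in General Relativity. The
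null energy of the fluid is carried by $\Psi$ alone. We write $\beta$ for the
$\phi$-component of $M(-2)^{-1}\hat e$. It measures how the JT mode changes the
radius.

\vspace{0.3cm}
{\bf The stability condition.} On the background
$-d\tau^2+e^{2\tau}dx^2$ we have
$\Box e^{\lambda\tau}=-\lambda(\lambda+1)e^{\lambda\tau}$. We call $\lambda$ an
{\it exponent} if $\mu=-\lambda(\lambda+1)$ is a root of $P$. The two exponents
of a root are $-\frac12\pm\sqrt{\frac14-\mu}$. Since
$2(\re\sqrt z)^2=|z|+\re z$, both have negative real part exactly when
\begin{equation}\label{parabola}
(\im\mu)^2<\re\mu.
\end{equation}
One of them has positive real part exactly when $(\im\mu)^2>\re\mu$.

\vspace{0.3cm}
{\bf The nondegeneracy condition.} We say that the theory has order $2N$ if
$E_{ab}$ and $J_i$ contain at most $2N$ derivatives of $u$ and $2N-2$ derivatives
of $R$. Equation (\ref{lin}) then shows that $\deg M_{00}\leq N-2$,
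$\deg M_{0i}\leq N-1$ and $\deg M_{ij}\leq N$ for $i,j\geq1$. Hence
$\deg P\leq(p+1)N-2$. The theory is {\it nondegenerate} if
\begin{equation}\label{nondeg}
\deg P=(p+1)N-2.
\end{equation}
This says that the equations keep their full order when linearised. It is an open
condition on the couplings, and it allows ghosts.

\vspace{0.3cm}
{\bf The horizon law.} Let $k$ and $l$ be radial null vectors with $g(k,l)=-2$,
and let $\tau$ be a time function with $k\tau=l\tau=1$. A horizon is a curve on
which $k\phi=0$. We denote its radius by $r_h(\tau)$ and its tangent by
$\alpha k+(1-\alpha)l$. On the horizon $k(k\phi)=-H_{kk}/n$ and
$l(k\phi)=-\Box\phi$. The tangent annihilates $k\phi$, which fixes $\alpha$ and
gives
\begin{equation}\label{law}
\frac{d\log r_h}{d\tau}=\frac{-l\phi}{n\Box\phi-H_{kk}}\;H_{kk}
\end{equation}
wherever the denominator is nonzero. This is the spherical form of Hayward's area
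law \cite{Hayward}. When the prefactor is positive, it confirms the relation
between growth and the sign of $H_{kk}$ proposed in Ref.~\cite{Addazi}. It does
not say whether $H_{kk}$ grows or decays.

\section{Antievaporation and the roots of $P$}

Let $\tau$ be proper time along the geodesics normal to an initial slice. Let $y$
be the proper distance, along the slices, from one of these geodesics. Then
\begin{equation}\label{gauge}
g_{ab}\,dx^adx^b=-d\tau^2+(dy-b\,d\tau)^2,\qquad b=y+\int_0^y\kappa\,dy'.
\end{equation}
In the orthonormal frame $e_0=\partial_\tau+b\,\partial_y$, $e_1=\partial_y$, the
slices have extrinsic curvature $\vartheta=1+\kappa$, and
\begin{equation}
\nabla_{e_0}e_a=0,\qquad \nabla_{e_1}e_0=\vartheta e_1,\qquad
\nabla_{e_1}e_1=\vartheta e_0,\qquad \rho=2(e_0\kappa+2\kappa+\kappa^2).
\end{equation}
The unknown is $w=(w^0,\dots,w^p)=(\kappa,u)$. The Nariai solution is $w=0$, and
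its static region is $|y|<1$. We work on $|y|<K$, where $K>2$ is a large constant
fixed by the theory and by the decay rate $\gamma$ below. This region contains
both horizons.

The evolution equations are $\cE(w):=(E_{11},J_1,\dots,J_p)=0$, and the
constraints are $E_{00}=E_{01}=0$. They have order at most $m_0=2N-1$ in $\kappa$
and $m_i=2N$ in $u^i$. The Cauchy data are
\begin{equation}
d=\Gamma(w):=\big(e_0^{\,j}w^i|_{\tau=0}\big)_{0\leq i\leq p,\ 0\leq j<m_i}.
\end{equation}
On the background $e_0$ becomes $D=\partial_\tau+y\partial_y$, and
$\Box=-D(D+1)+\partial_y^2$. Equation (\ref{lin}) becomes
\begin{equation}\label{comp}
E_{11}^{\rm lin}=(D^2-1)s,\qquad E_{01}^{\rm lin}=\partial_y(D-1)s,\qquad
E_{00}^{\rm lin}=\partial_y^2s-(D-1)s,
\end{equation}
with $\rho=2(D+2)\kappa$.

Define the constant vector $v_*$ by $\diag(6,1,\dots,1)v_*=M(-2)^{-1}\hat e$. Then
$v_*y$ and $v_*e^\tau$ solve the linearised equations, with $s=y$ and $s=e^\tau$.
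The first mode separates the two horizons. The second is the homogeneous collapse
or expansion of the sphere, familiar from General Relativity. Their amplitudes
are read off from
\begin{equation}
h(y)=\tfrac12(D+1)s\big|_{\tau=0},
\end{equation}
which is a linear expression in $d$ and its $y$-derivatives with constant
coefficients.

Expand functions as $f=\sum_{j\geq0}f_j(\tau)(y/K)^j$. Let $\tau$ range over
$[0,\infty)$ with $\nu<0$, or over $(-\infty,0]$ with $\nu>0$. We define Banach
spaces $X^m_\nu$, of functions with $f_j\in C^m$, and $A^m$, of
$\tau$-independent functions, by
\begin{equation}
\|f\|_{X^m_\nu}=\sum_{i+i'\leq m}\sum_{j\geq0}(1+j)^{i'}
\sup_\tau e^{-\nu\tau}|\partial_\tau^if_j|,\qquad
\|f\|_{A^m}=\sum_{j\geq0}(1+j)^m|f_j|.
\end{equation}
Fields belong to $\bA=\prod_iA^{m_i}$ or $\bX_\nu=\prod_iX_\nu^{m_i}$, and data
belong to $\bD=\prod_i\prod_{j<m_i}A^{m_i-j}$. All of these are holomorphic for
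$|y|<K$.

\subsection{Static, stable and unstable black holes}

Throughout this subsection and the next, the theory is nondegenerate and $K$ is
sufficiently large. We call $P$ {\it nonresonant} if $P(-j(j+1))\neq0$ for all
integers $j\geq0$. This is automatic when all roots satisfy (\ref{parabola}).

\begin{lemma}\label{le:static}
If $P$ is nonresonant, the field equations have a family of $\tau$-independent
solutions $w_\eps=\eps v_*y+O(\eps^2)\in\bA$, analytic in $\eps$ near $0$.
\end{lemma}

These solutions have Killing horizons where $b=\pm1$, at $y=\pm1+O(\eps)$, and
$\phi=\beta\eps y+O(\eps^2)$. If $\beta\eps\neq0$, the smaller one is a black
hole horizon and the larger one is cosmological. They are the counterparts of the
near-extremal Schwarzschild--de Sitter solutions.

\begin{theorem}[Stability]\label{th:st}
Suppose that every root of $P$ satisfies $(\im\mu)^2<\re\mu$. Choose
$0<\gamma<1$ with $\re\lambda<-\gamma$ for all exponents. There are analytic
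functions
\begin{equation}\label{xieps}
\xi(d)=h(0)+O(\|d\|^2),\qquad \eps(d)=h'(0)+O(\|d\|^2)
\end{equation}
on a neighbourhood of $0\in\bD$ with the following properties.

(a) If $d$ satisfies the constraints and $\xi(d)=0$, the solution with data $d$
exists for all $\tau\geq0$, $|y|<K$, and
\begin{equation}\label{decay}
\|w-w_{\eps(d)}\|_{\bX_{-\gamma}}\leq C\|d\|.
\end{equation}
If also $\beta\eps(d)\neq0$, then at late times each radial null expansion
vanishes on exactly one sphere in $|y|\leq2$. The radii of these spheres tend to
the horizon radii of $w_{\eps(d)}$ at the rate $e^{-\gamma\tau}$.

(b) The data in (a) form an analytic submanifold. Its tangent space at $0$
consists of all solutions of the linearised constraints with $h(0)=0$.

(c) The condition $\xi=0$ can be met by choosing the origin of $y$. Precisely,
let data satisfying the constraints be holomorphic and bounded by a small $\eta$
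on the complex $2K$-neighbourhood of $[y_1,y_2]$. Suppose that
$h(y_1)<-C\eta^2$, $h(y_2)>C\eta^2$ and $h'>C\eta^2$ on $[y_1,y_2]$. Then (a)
applies, with $\eps>0$, to the data centred at some point of $(y_1,y_2)$.
\end{theorem}

Part (c) shows that an open set of data satisfying the constraints, with no fine
tuning, produces a black hole that settles down.

\begin{theorem}[Instability]\label{th:un}
Suppose that some root of $P$ satisfies $(\im\mu)^2>\re\mu$. Let $\lambda$ be an
exponent of largest real part, so that $\re\lambda>0$, and let
$\mu=-\lambda(\lambda+1)$. Choose $v\neq0$ with
$M(\mu)\diag(2\lambda+4,1,\dots,1)v=0$, real if $\lambda$ is real. There is
$\nu>\re\lambda$ such that the following holds.

(a) For every small $a\in\mathbb C$ there is an exact solution on $\tau\leq0$,
$|y|<K$, with $w-\re(ae^{\lambda\tau}v)\in\bX_\nu$.

(b) Suppose in addition that $P$ is nonresonant, $\mu$ is a simple root,
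$\beta\neq0$ and $v^1\neq0$. For every small $\eps\neq0$ and small $a$ there is
an exact solution that tends to $w_\eps$ as $\tau\to-\infty$. Its black hole
horizon obeys
\begin{equation}\label{rh}
\log\frac{r_h(\tau)}{r_h(-\infty)}
=\re\big(a\,c_\eps e^{\lambda_\eps\tau}\big)+O(e^{\nu\tau}),\qquad
\lambda_\eps=\lambda+O(\eps),\quad c_\eps=(1-\lambda)v^1+O(\eps)\neq0.
\end{equation}
The expansion may be differentiated once. If $\lambda$ is real, so are
$\lambda_\eps$ and $c_\eps$.
\end{theorem}

For real $\lambda$, the black hole in (b) antievaporates or evaporates according
to the sign of $ac_\eps$. For nonreal $\lambda$ it alternates between the two
with growing amplitude. In either case the data at a very early time are
arbitrarily close to those of $w_\eps$, yet the horizon radius later changes by a
fixed amount. This is a nonlinear instability.

\subsection{Proofs}

{\bf The equations as maps of Banach spaces.} The Leibniz rule and
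$1+j+j'\leq(1+j)(1+j')$ show that $A^m\oplus X^m_\nu$ is a Banach algebra, that
$X^m_\nu$ is an ideal in it, and that
$X^m_\nu X^m_{\nu'}\subset X^m_{\nu+\nu'}$. The operator $\int_0^y$ is bounded on
these spaces. The operators $D$ and $\partial_y$ lower $m$ by one, with norms
$O(1)$ and $O(1/K)$ respectively.

Each component of $E_{ab}$ and $J_i$ is a convergent power series in the frame
derivatives of the $w^i$ of order at most $m_i$. Hence $\cE$ is an analytic map
from a neighbourhood of $0$ in $\bA\oplus\bX_\nu$ to
$(A^0\oplus X^0_\nu)^{p+1}$. Likewise $\Gamma$ is analytic with values in $\bD$.

Let $\sL$ and $\Gamma_0$ be the linearisations of $\cE$ and $\Gamma$ at $w=0$.
The operator $\partial_y$ enters $\sL$ only through the term $\partial_y^2$ in
$\Box$. So, in operator norm,
\begin{equation}\label{Q}
\sL=Q(D)+O(K^{-2}),\qquad
Q(\zeta)=\diag(\zeta^2-1,1,\dots,1)\,M(-\zeta(\zeta+1))\,
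\diag(2\zeta+4,1,\dots,1).
\end{equation}
The zeros of $\det Q$ are $1,-1,-2$ and the exponents. Column $i$ of $Q$ has
degree at most $m_i$, and (\ref{nondeg}) says that $\deg\det Q=\sum_im_i$. The
matrix $Q_{\rm top}$, whose column $i$ holds the coefficients of $\zeta^{m_i}$, is
therefore invertible.

On the $j$-th Taylor coefficient $Q(D)$ acts as $Q(\partial_\tau+j)$, which does
not depend on $K$. Thus an isomorphism or a right inverse found for $Q(D)$
persists for $\sL$ when $K$ is large.

\begin{lemma}\label{le:tail}
Fix $\nu$ and $\zeta$. Restricted to functions whose Taylor coefficients vanish
for $j<j_0$, with $j_0$ large, the following maps are isomorphisms:
\begin{align*}
Q(\zeta+y\partial_y)&:\ \bA\to(A^0)^{p+1},\\
(Q(D),\Gamma_0)&:\ \bX_\nu\to(X^0_\nu)^{p+1}\times\bD
\quad\text{on }[0,\infty),\\
Q(D)&:\ \bX_\nu\to(X^0_\nu)^{p+1}\quad\text{on }(-\infty,0].
\end{align*}
\end{lemma}

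\pf Let $(\partial_\tau+j)f_j=g_j$ with $j+\nu\geq(1+j)/2$. On $[0,\infty)$,
integration from $0$ gives
\begin{equation}
\sup e^{-\nu\tau}|f_j|\leq|f_j(0)|+\frac{2}{1+j}\sup e^{-\nu\tau}|g_j|.
\end{equation}
On $(-\infty,0]$ the only $O(e^{\nu\tau})$ solution is the integral from
$-\infty$, and it obeys the same bound without the first term. Time derivatives
are estimated from $\partial_\tau f_j=g_j-jf_j$. Hence $D$ is an isomorphism
$X_\nu^{m+1}\to X^m_\nu$ on $(-\infty,0]$. Together with the value at $\tau=0$,
it is an isomorphism $X_\nu^{m+1}\to X^m_\nu\times A^{m+1}$ on $[0,\infty)$. The
bounds are independent of $j_0$.

By iteration the last two claims hold for $Q_{\rm top}\diag(D^{m_i})$. The
remaining terms of $Q(D)$ have lower order, so their norm is $O(1/j_0)$, and a
Neumann series applies. The first claim follows from
$Q(\zeta+j)=(Q_{\rm top}+O(1/j))\diag(j^{m_i})$. \done

Only finitely many coefficients $j<j_0$ remain. For each of them,
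$Q(\partial_\tau+j)w_j=f_j$ is equivalent to a first-order system of ordinary
differential equations with constant coefficients. Its eigenvalues are $\zeta-j$,
where $\det Q(\zeta)=0$.

\begin{lemma}\label{le:con}
The constraints do not contain the derivatives $e_0^{m_i}w^i$, so at $\tau=0$
they are analytic maps of $d\in\bD$ into $A^0$. Let $w\in\bA\oplus\bX_\nu$ be a
small solution of $\cE(w)=0$. On $(-\infty,0]$ it solves all the field equations.
On $[0,\infty)$ it does so provided the constraints hold at $\tau=0$.
\end{lemma}

\pf The identity (\ref{noether}) reads
\begin{equation}\label{transport}
(e_0+2\vartheta)E_{01}=e_1E_{11}-\tfrac12J_i\,e_1u^i,\qquad
(e_0+\vartheta)E_{00}=e_1E_{01}-\vartheta E_{11}-\tfrac12J_i\,e_0u^i.
\end{equation}
The right-hand sides contain at most $m_i$ derivatives of $w^i$ along $e_0$. So
$E_{01}$ and $E_{00}$ contain at most $m_i-1$. In particular, the regularity of
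$w$ suffices to apply (\ref{transport}).

If $\cE(w)=0$, these are homogeneous transport equations, first for $E_{01}$ and
then for $E_{00}$. For small $w$ we have $\vartheta\geq\frac12$, and $b$ has the
sign of $y$. Past-directed integral curves of $e_0$ therefore stay in $|y|<K$. On
$[0,\infty)$ they reach the initial slice, which proves the claim there. On
$(-\infty,0]$ a nonzero solution of either transport equation would be unbounded
towards the past, whereas $E_{ab}$ is bounded. \done

Since $Q_{\rm top}$ is invertible, the evolution equations can be solved for
$e_0^{m_i}w^i$ near $w=0$. In Gaussian normal coordinates they form a
Cauchy--Kovalevskaya system. Such a system has at most one solution that is
holomorphic in space and has given data \cite{Nishida}. It is thus enough to
construct the solutions.

\medskip
\noindent{\it Proof of Lemma~\ref{le:static}.} By nonresonance, $Q(j)$ is
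invertible for all integers $j\geq0$ except $j=1$. The kernel of $Q(1)$ is spanned
by $v_*$, and its range consists of the vectors whose $0$-component vanishes. Let
$\ell$ be a linear functional of the Taylor coefficient $w_1$ with
$\ell(v_*y/K)=1$. By Lemma~\ref{le:tail} and (\ref{Q}), the map
\begin{equation}
(w,c)\mapsto\big(\cE(w)-c\,(y/K)\hat e,\ \ell(w)\big)
\end{equation}
on $\bA\times\mathbb R$ has invertible derivative at $0$. Let $(w_\eps,c)$ be the
preimage of $(0,K\eps)$. Then $w_\eps=\eps v_*y+O(\eps^2)$, $J_i=0$ and
$E_{11}=cy/K$.

It remains to show that $c=0$. Near $y=0$ put $t=\tau+\int_0^yb\,dy'/(1-b^2)$.
The metric becomes $-(1-b^2)dt^2+dy^2/(1-b^2)$. The reflection $t\to-t$ preserves
all the fields, and at $y=0$ it reverses $e_0$ and fixes $e_1$. Hence
$E_{01}(0)=0$. At $y=0$, the first identity in (\ref{transport}) reads
$2\vartheta E_{01}=c/K$, so $c=0$. Lemma~\ref{le:con} on $(-\infty,0]$ now gives
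the constraints. \done

\noindent{\it Proof of Theorem~\ref{th:st}.} The only eigenvalues $\zeta-j$ with
real part at least $-\gamma$ come from $\zeta=1$ with $j=0$ or $j=1$. They are
simple, and their modes are $v_*e^\tau$ and $v_*y$. Consider the equation
$Q(D)w=f$ with $f\in(X^0_{-\gamma})^{p+1}$ and data in $\bD$. By
Lemma~\ref{le:tail} and variation of constants for $j<j_0$, its solution is, in a
unique way, an element of $\bX_{-\gamma}$ plus a combination of these two modes.
All three parts depend boundedly on $f$ and the data. For large $K$ it follows
that
\begin{equation}\label{iso}
(\tilde w,\eps,\xi)\mapsto
\big(\sL\tilde w,\ \Gamma_0(\tilde w+\eps v_*y+\xi v_*e^\tau)\big)
\end{equation}
is an isomorphism from $\bX_{-\gamma}\times\mathbb R^2$ onto
$(X^0_{-\gamma})^{p+1}\times\bD$.

Now consider the analytic map
\begin{equation}
(\tilde w,\eps,\xi)\mapsto
\big(\cE(w_\eps+\tilde w),\ \Gamma(w_\eps+\tilde w)+\xi\,\Gamma_0(v_*e^\tau)\big).
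\end{equation}
It acts between the same spaces, because $\cE(w_\eps)=0$ and $X^0_{-\gamma}$ is an
ideal. Its derivative at $0$ is (\ref{iso}). By the inverse function theorem,
$(0,d)$ has a preimage $(\tilde w(d),\eps(d),\xi(d))$, which is analytic in $d$
and of size $O(\|d\|)$. If $\xi(d)=0$, then $w=w_\eps+\tilde w$ solves $\cE(w)=0$
with data $d$ and obeys (\ref{decay}). The constraints propagate by
Lemma~\ref{le:con}.

To obtain (\ref{xieps}), note that for any solution of $\sL w=0$ the function
$\frac12(D+1)s$ is annihilated by $D-1$. Its value at $y=0$ is therefore
proportional to $e^\tau$, and its slope there is constant. A decaying solution
contributes to neither, while $\eps v_*y+\xi v_*e^\tau$ contributes
$\eps y+\xi e^\tau$.

For the horizons take $k=e_0+\sigma e_1$ with $\sigma=\pm1$, so that
\begin{equation}\label{theta}
k\phi=\partial_\tau\phi+(b+\sigma)\partial_y\phi.
\end{equation}
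On $w_\eps$ with $\beta\eps\neq0$, this function has exactly one zero in
$|y|\leq2$, and the zero is simple. By (\ref{decay}), $k\phi$ converges to its
static value in $C^1[-2,2]$ at the rate $e^{-\gamma\tau}$. This completes (a).

For (b) it suffices to show that the derivative at $0$ of
$d\mapsto(E_{00},E_{01},\xi)$ has a bounded right inverse. Given a target
$(f,g,\xi)\in A^0\times A^0\times\mathbb R$, define
$(s,Ds)|_{\tau=0}\in A^2\times A^1$ by
\begin{equation}
Ds-s=\int_0^yg,\qquad \partial_y^2s=f+\int_0^yg,\qquad s(0)=\xi,\qquad
\partial_ys(0)=0.
\end{equation}
By (\ref{comp}) and (\ref{xieps}), this pair is mapped to the target. Row $0$ of
$Q_{\rm top}$ is nonzero, so some $D^{m_i-2}w^i$ appears in $s$ with a nonzero
coefficient. Set all data to zero except $D^{m_i-2}w^i$ and $D^{m_i-1}w^i$. These
two determine $(s,Ds)$ through an invertible triangular constant matrix, which
proves (b).

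For (c), let $d_{y_0}$ be the data centred at $y_0\in[y_1,y_2]$. By Cauchy's
estimates, $d_{y_0}$ is continuous in $y_0$ with values in $\bD$ and has norm
$O(\eta)$. The constraints and $h$ commute with translations along the slice.
Therefore $\xi(d_{y_0})=h(y_0)+O(\eta^2)$ changes sign, while
$\eps(d_{y_0})=h'(y_0)+O(\eta^2)$ stays positive. \done

\noindent{\it Proof of Theorem~\ref{th:un}.} Let $\sL_\eps$ be the linearisation
of $\cE$ at $w_\eps$. In part (a) we take $\eps=0$ and $w_\eps=0$. Then
$e^{\lambda\tau}v$ is annihilated by $\sL$, because it does not depend on $y$.

In part (b) we first continue this mode to $\eps\neq0$. Nonresonance gives
$\lambda\neq1$, so $\lambda$ is a simple zero of $\det Q$. Since $\re\lambda$ is
maximal and positive, no $\lambda+j$ with $j\geq1$ is a zero. By
Lemma~\ref{le:tail}, the map
\begin{equation}
(v',\zeta')\mapsto Q(\lambda+y\partial_y)v'+\zeta'Q'(\lambda)v
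\end{equation}
is then an isomorphism when $v'$ ranges over a closed complement of $v$ in the
complexification of $\bA$. This remains true with the $O(K^{-2})$ correction. The
implicit function theorem gives $\lambda_\eps=\lambda+O(\eps)$ and
$v_\eps=v+O(\eps)\in\bA$ with $\sL_\eps(e^{\lambda_\eps\tau}v_\eps)=0$. Both are
real if $\lambda$ is real.

Choose $\nu\in(\re\lambda,2\re\lambda)$ different from the real parts of all the
eigenvalues $\zeta-j$. For $j<j_0$ we can solve $Q(\partial_\tau+j)w_j=f_j$ in the
class $O(e^{\nu\tau})$ on $(-\infty,0]$. To do so, we integrate from $-\infty$ in
the spectral subspace with real parts below $\nu$, and from $0$ in the other.
With Lemma~\ref{le:tail}, this gives a bounded right inverse of $Q(D)$. Hence
$\sL_\eps$ has a bounded right inverse $\mathsf G:(X^0_\nu)^{p+1}\to\bX_\nu$ for
large $K$ and small $\eps$.

Write $\cE(w_\eps+\tilde w)=\sL_\eps\tilde w+\cN(\tilde w)$. The remainder $\cN$
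is at least quadratic. It therefore maps a neighbourhood of $0$ in
$\bX_{\re\lambda_\eps}$ analytically into
$(X^0_{2\re\lambda_\eps})^{p+1}\subset(X^0_\nu)^{p+1}$, with zero derivative at
$0$. Put $w_{(1)}=\re(ae^{\lambda_\eps\tau}v_\eps)$. For small $a$ the map
\begin{equation}
w_{(2)}\mapsto-\mathsf G\,\cN(w_{(1)}+w_{(2)})
\end{equation}
is a contraction of a small ball in $\bX_\nu\subset\bX_{\re\lambda_\eps}$. Its
fixed point gives a solution $w=w_\eps+w_{(1)}+w_{(2)}$ of $\cE(w)=0$. By
Lemma~\ref{le:con} this solves all the field equations, which proves (a).

Finally, let bars denote the static solution and $\delta$ the change due to
$w_{(1)}$. The simple zero of (\ref{theta}) persists for large negative $\tau$.
Up to $O(e^{\nu\tau})$, it is displaced by
\begin{equation}
\delta y=-\frac{\partial_\tau\delta\phi+\bar\phi'\delta b}{\bar b'\bar\phi'}.
\end{equation}
So, to the same accuracy, $\log r_h$ changes by
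\begin{equation}
\delta\phi+\bar\phi'\delta y
=\delta\phi-\frac{\partial_\tau\delta\phi+\bar\phi'\delta b}{\bar b'}.
\end{equation}
Since $\bar b'=1+O(\eps)$ and $\bar\phi'=O(\eps)$, this is (\ref{rh}). The norm of
$\bX_\nu$ controls the first derivatives of $k\phi$, so the expansion can be
differentiated once. \done

\subsection{The role of the null energy condition}

\begin{corollary}\label{co:nec}
(i) In Theorem~\ref{th:un}(b) with $\lambda$ real, the same theory has exact
solutions with $H_{kk}>0$ and exact solutions with $H_{kk}<0$ on the horizon at
all sufficiently early times.

(ii) In Theorem~\ref{th:st}, suppose that $\beta\neq0$ and that some $M(\mu)$ has
a null vector with nonzero $\phi$-component. Then both signs of $H_{kk}$ occur on
the initial horizon of solutions that settle to a static black hole.
\end{corollary}

\pf On a horizon of $w_\eps$ we have $l\phi=2b\phi'$ and $\Box\phi=-2bb'\phi'$.
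The prefactor in (\ref{law}) therefore tends to $1/(nb')>0$ as $\tau\to-\infty$,
and (i) follows from (\ref{rh}).

For (ii), let $e^{\lambda\tau}v$ be a mode of that root. By
Theorem~\ref{th:st}(b) there is a curve of admissible data $d(t)$ tangent at
$t=0$ to the data of $v_*y+\re(ae^{\lambda\tau}v)$. For small $a$ and $t>0$ there
is a horizon near $y=\pm1$ at $\tau=0$. On it, Theorem~\ref{th:lin} gives
$H_{kk}=nt\re[a\lambda(1-\lambda)v^1]+O(t^2)$. This has either sign, according to
the choice of $a$. \done

Thus {\it the null energy of the geometric fluid gives the instantaneous
direction in which the horizon radius moves, while the roots of $P$ decide
whether the motion dies out.} In particular, stability does not require
$H_{kk}=0$.

\subsection{The case of $f(\mathrm{Riemann})$-gravity}

Suppose that $L$ depends only on the Riemann tensor. In spherical symmetry
$L=f(R,x,q,Y)$, where
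\begin{equation}
x=\frac{\Box r}{r}=\Box\phi+(\nabla\phi)^2,\qquad
Y=\frac{1-(\nabla r)^2}{r^2}=r_0^{-2}e^{-2\phi}-(\nabla\phi)^2,
\end{equation}
and $q$ is the square of the traceless part of $\nabla_a\nabla_br/r$. To second
order, and up to a divergence, $q=\frac12\phi\Box(\Box+2)\phi$. Put
$U(R,x,\phi)=e^{n\phi}f(R,x,0,r_0^{-2}e^{-2\phi})$. Expanding the reduced
Lagrangian $e^{n\phi}f$ gives
\begin{equation}\label{Mf}
M_{00}=U_{RR},\qquad M_{01}=U_{R\phi}+U_{Rx}z,\qquad
M_{11}=U_{\phi\phi}+2(U_{x\phi}-U_x+f_Y)z+U_{xx}z^2+f_q\,z(z+2),
\end{equation}
with all derivatives evaluated on the Nariai solution. So
$P=M_{00}M_{11}-M_{01}^2$ is at most quadratic in every dimension.

Here $p=1$ and $N=2$, and the theory is nondegenerate when
$U_{RR}(U_{xx}+f_q)\neq U_{Rx}^2$. Moreover $\beta=-M_{01}(-2)/P(-2)$, and
$v^1\neq0$ whenever $M_{00}\neq0$. For Lovelock gravity one may take $N=1$. Then
$P$ is constant and there are no massive modes, in agreement with Birkhoff's
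theorem \cite{Zegers}.

In four dimensions the Ricci scalar, the Gauss-Bonnet invariant and the square of
the Weyl tensor are
\begin{equation}
\cR=R-4x+2Y,\qquad \cG=4YR+4x^2-8q,\qquad \cW^2=\tfrac13(R+2x+2Y)^2.
\end{equation}
Let $L=f(\cR,\cG)$ with $F=f_\cR\neq0$. The Nariai solution has $\cR=4\Lambda$
and $\cG=8\Lambda^2$, where $\Lambda=r_0^{-2}=1$ in our units. With
$\delta\cR=\rho-4\phi-4\Box\phi$ and $\delta\cG=4\rho-16\phi$, the quadratic
Lagrangian is
\begin{equation}
2F(\rho\phi-\phi\Box\phi)+\tfrac12f_{\cR\cR}\,\delta\cR^2
+f_{\cR\cG}\,\delta\cR\,\delta\cG+\tfrac12f_{\cG\cG}\,\delta\cG^2.
\end{equation}
Hence $M_{00}=f_{\cR\cR}+8f_{\cR\cG}+16f_{\cG\cG}$,
$M_{01}(-2)=2F+4f_{\cR\cR}-64f_{\cG\cG}$, and
\begin{equation}\label{PRG}
-\tfrac14P=64(f_{\cR\cG}^2-f_{\cR\cR}f_{\cG\cG})z^2
-F(3f_{\cR\cR}+8f_{\cR\cG}-16f_{\cG\cG})z+F(F-4M_{00}).
\end{equation}

The parabola in (\ref{parabola}) cannot be replaced by the half-plane $\re\mu>0$.
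Take
\begin{equation}
L=\cR-2+c\,(\cR-4)(\cG-8),\qquad -\tfrac14P=64c^2z^2-8cz+1-32c.
\end{equation}
For $0<c<3/128$ the roots are
$\mu=\big(\frac12\pm i\sqrt{3/4-32c}\,\big)/(8c)$. They satisfy (\ref{parabola})
only if $c>1/48$. For $3/128\leq c<1/32$ both roots are real and positive. The
black holes are therefore stable for $1/48<c<1/32$. For $0<c<1/48$ both roots have
positive real part, yet Theorem~\ref{th:un}(b) applies and the horizon oscillates
with growing amplitude.

\subsection{The case of $f(R)$-gravity}

When $f_{\cR\cR}\neq0$, the theory is locally equivalent to $\chi\cR-V(\chi)$,
which has $N=1$ and $p=2$. Eliminating $\chi$ changes $P$ only by a constant
factor. By (\ref{PRG}), $\deg P=1$, so this form of the theory is nondegenerate.
Its root is
\begin{equation}
\mu=\frac13\Big(\frac{F}{f_{\cR\cR}}-4\Big).
\end{equation}
The condition $\mu>0$ is the linear condition of Ref.~\cite{Seb}, and
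Theorems~\ref{th:st} and~\ref{th:un} extend it to the nonlinear theory.

Refs.~\cite{NO,Seb} also report growing modes in the static patch when $\mu>0$.
Those of Ref.~\cite{NO} contain $e^{\omega t}\cosh^\omega x$ with $\re\omega>0$,
where $t$ and $x$ are static coordinates with $\tanh x=y$. In our coordinates this
function is $e^{\omega\tau}(1-y^2)^{-\omega}$. It diverges on the future horizons,
so it does not arise from regular data.

\subsection{The case of Gauss-Bonnet gravity}

For $L=\cR+f(\cG)$ with $f_{\cG\cG}\neq0$, the equivalent form
$\cR+\chi\cG-V(\chi)$ has second-order equations. Again $N=1$, $p=2$ and
$\deg P=1$, so the theory is nondegenerate. Restoring $\Lambda$, Eq.~(\ref{PRG})
gives
\begin{equation}
\mu=4-\frac{1}{16\Lambda^3f_{\cG\cG}}.
\end{equation}
The near-Nariai black holes are stable if $f_{\cG\cG}<0$ or
$\Lambda^3f_{\cG\cG}>1/64$. They are unstable if
\begin{equation}
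0<\Lambda^3f_{\cG\cG}<\frac1{64},\qquad\text{with}\qquad
\lambda=-\frac12+\sqrt{\frac{1}{16\Lambda^3f_{\cG\cG}}-\frac{15}{4}}.
\end{equation}
In this range $\beta\neq0$ and $v^1\neq0$. So Theorem~\ref{th:un}(b) applies
unless $\lambda$ is an integer, and both evaporation and antievaporation occur.

The dark energy model of Ref.~\cite{DT}, which Refs.~\cite{Seb,Addazi} discuss on
the basis of a numerical solution, has
$f_{\cG\cG}=\lambda_0G_s^{-3/2}/(1+\cG^2/G_s^2)$ with positive constants
$\lambda_0$ and $G_s$. Put $x_0=8\Lambda^2/G_s$. Its Nariai solutions are unstable
when $2\sqrt2\,\lambda_0x_0^{3/2}<1+x_0^2$, and stable in the sense of
Theorem~\ref{th:st} when the opposite strict inequality holds.

\subsection{The case of quadratic gravity}

Let $L=\cR-2+c_0\cR^2-c_2\cW^2$ with $c_0c_2\neq0$. The quadratic Lagrangian is
\begin{equation}
2(1+8c_0)(\rho\phi-\phi\Box\phi)+c_0(\rho-4\phi-4\Box\phi)^2
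-\frac{c_2}{3}\big[(\rho-4\phi+2\Box\phi)^2+16\rho\phi+32\phi\Box\phi\big],
\end{equation}
and its determinant factorises:
\begin{equation}
P=-4\,(1-6c_0z)\big(1+8c_0-\tfrac83c_2-2c_2z\big).
\end{equation}
The theory is nondegenerate. Its roots are $1/(6c_0)$ and $m_2^2-2\Lambda$, where
$m_2^2=(1+8c_0)/(2c_2)+2/3$ is the squared mass of the spin-2 field. When the
second root is negative, it gives the linear monopole instability known from
massive gravity \cite{BCP,RS}. Theorem~\ref{th:st} gives nonlinear stability for
\begin{equation}
c_0>0,\qquad 0<c_2<\tfrac38(1+8c_0),
\end{equation}
despite the spin-2 ghost. Outside the closure of this region one root is negative,
and Theorem~\ref{th:un} applies.

\section{Conclusions and outlook}

Evaporation and antievaporation of near-Nariai black holes do have a common origin
in extended theories of gravity. They are the two signs of one unstable mode, and
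that mode is present when a root of $P$ lies outside the parabola
$(\im\mu)^2=\re\mu$. The polynomial is read off from the quadratic part of the
reduced Lagrangian. For nondegenerate theories, of any order and in any dimension
from four upwards, we have shown that it governs the nonlinear spherical dynamics.

This retains one part of the picture of Ref.~\cite{Addazi} and corrects another.
The sign of $H_{kk}$ does track the motion of the horizon. But the instabilities
are not present in all extensions of General Relativity, and a theory can be
stable while its geometric fluid has either sign of null energy on the horizon.

Our results are classical, and they concern spherical and analytic perturbations.
They do not exclude short-wavelength or non-spherical instabilities, which must be
considered separately in theories with ghosts \cite{DST}. For degenerate theories
we have only the linear Theorem~\ref{th:lin}, and stability is left undecided when
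the least stable root lies on the parabola. Finally, Theorem~\ref{th:un} describes
the onset of the instability. Its end point depends on the Lagrangian far from the
Nariai solution and remains to be found.

\end{document}
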